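\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\p}{\varphi}
\newcommand{\ket}[1]{{|{#1}\rangle}}
\newcommand{\bra}[1]{{\langle{#1}|}}
\newcommand{\norm}[1]{{\|{#1}\|}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\title{A sharp entanglement inequality for the C-SIGN and other controlled quantum gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fenner proved that a C-SIGN gate must simplify if neither its input nor its output is entangled across every cut of the gate's qubits.  We prove an optimal quantitative form of this theorem and extend it to all gates with at least two controls.  For such a gate $G$ and any pure state $\psi$, the least concurrence of $\psi$ and the least concurrence of $G\psi$, over all cuts separating the controls, add up to at least $2q\norm{G\psi-\psi}$.  Here $q$ is the smallest probability that a control is off.  For the C-SIGN gate, the sum is also at least the squared distance between $G\psi$ and the nearest output of a C-SIGN gate with one qubit removed.  Neither bound depends on the number of qubits, and the constants are best possible for every number of controls.  We also prove a version for mixed states and controlled channels.
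\end{abstract}

\section{Preliminaries}

All Hilbert spaces are complex and finite-dimensional.  We write vectors without kets, except for basis states, and we do not assume that they are normalized unless we say so.  The adjoint of $T$ is $T^*$, and $\norm{T}_1$ and $\norm{T}_2$ are its trace and Hilbert--Schmidt norms.  An operator on one tensor factor is extended by the identity to the others.

Let $\cH$ be the space of $n$ qubits labeled by $[n]=\{1,\ldots,n\}$.  For $J\subseteq[n]$, let $\cH_J$ be the space of the qubits in $J$, and put $\overline J:=[n]\setminus J$.  Let $P_J$ project onto the span of the basis states that have a $1$ at every position of $J$, and let $Q_J:=I-P_J$.  We abbreviate $P_{\{i\}}$ and $Q_{\{i\}}$ to $P_i$ and $Q_i$.

Throughout, $\eta\ne1$ is a complex number of modulus one, and
\[ G_J:=I+(\eta-1)P_J\;. \]
The choice $\eta=-1$ gives the C-SIGN gate on $J$.

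\begin{definition}
A unitary $G$ on $\cH$ is \emph{controlled by $S\subseteq[n]$} if $GQ_S=Q_S$.
\end{definition}

Such a gate preserves the range of $P_S$, and it may act there in any way.  In particular, $G\psi-\psi$ always lies in the range of $P_S$.  Examples include $G_S$, a Toffoli or controlled-swap gate with controls $S$, and any circuit all of whose gates are controlled by $S$.

For $\chi\in\cK_1\otimes\cK_2$, let $\rho:=\tr_{\cK_2}\chi\chi^*$.  The \emph{concurrence} \cite{RBCHM} of $\chi$ across $\cK_1|\cK_2$ is
\[ \cC(\chi):=\sqrt{2\left(\norm{\chi}^4-\tr\rho^2\right)}\;. \]
It is symmetric in the two factors, invariant under a unitary on either factor, and homogeneous of degree two.  It vanishes exactly on product vectors.  We write $\cC_A$ for the concurrence across $\cH_A|\cH_{\overline A}$.

\begin{definition}
A set $A\subseteq[n]$ \emph{splits} $S$ if both $A$ and $\overline A$ meet $S$.  For $|S|\ge2$, put
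\[ \cE_S(\psi):=\min\{\cC_A(\psi) : A\text{ splits }S\}\;. \]
A unit vector $\psi$ is \emph{$S$-separable} if $\cE_S(\psi)=0$, and \emph{$S$-entangled} otherwise.
\end{definition}

These two terms have the same meaning as in \cite{Fenner}.  For $S=[n]$, the quantity $\cE_S$ is the genuine multipartite concurrence of Ma et al.~\cite{MCCSGH}.

\section{Main Result}

Fenner \cite{Fenner} showed that if $\psi$ and $G_S\psi$ are both $S$-separable, then $G_S$ \emph{simplifies} on $\psi$: it acts on $\psi$ as the identity or as $G_{S'}$ for some $S'\subsetneq S$.  He records that a weaker statement was found independently by Grier, Thierauf, and himself.  The theorem became the Entanglement Lemma behind the depth-2 lower bounds for parity in \cite{PFGT,FGPT}, and \cite{FGPT} gives a second proof, by polynomial irreducibility.  All these versions concern exact separability, pure states, and phase gates.  We know of no earlier quantitative version.  The circuit bounds have since been surpassed by other methods (see \cite{JTVW,GMV}), and we claim no new circuit bound here.  Related quantitative work treats the maximum entanglement that a gate can create \cite{SMHS}, the minimum for random gates \cite{CJKZZ}, or C-SIGN circuits on the single input $\ket{+}^{\otimes n}$ \cite{GMRBM}.

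Our main result holds for every input state.

\begin{theorem}\label{thm:main}
Let $|S|\ge2$, and let $\psi\in\cH$ be a unit vector.
\begin{enumerate}
\item
Put $q:=\min_{i\in S}\norm{Q_i\psi}^2$.  Every unitary $G$ controlled by $S$ satisfies
\begin{equation}\label{eqn:main1}
\cE_S(\psi)+\cE_S(G\psi)\;\ge\;2q\,\norm{G\psi-\psi}\;.
\end{equation}
\item
Put $s:=\min_{i\in S}\norm{G_S\psi-G_{S\setminus\{i\}}\psi}$.  Then
\begin{equation}\label{eqn:main2}
\cE_S(\psi)+\cE_S(G_S\psi)\;\ge\;\frac{2s^2}{|1-\eta|}\;.
\end{equation}
\end{enumerate}
Both bounds are optimal for every $S$ and every $\eta$, even among $S$-separable inputs.  For each $q\in(0,1)$, some such input makes the two sides of (\ref{eqn:main1}) equal and positive with $G=G_S$.  The constant $2$ in (\ref{eqn:main2}) cannot be increased.
\end{theorem}

Fenner's theorem is the case of (\ref{eqn:main2}) in which the left side is zero.  The same case of (\ref{eqn:main1}) extends his theorem to an arbitrary controlled gate: either the gate fixes $\psi$, or one of its controls is in the state $\ket1$.

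The difficulty is that the input and the output may be nearly separable across different cuts.  As in \cite{Fenner}, we overlay the two cuts to get four registers.  We then prove the following statement, which mentions no gate at all.  Juxtaposed registers denote their tensor product.

\begin{theorem}\label{thm:corner}
Let $X,U,V,Y$ be registers of any dimensions.  Let $P$ and $R$ be orthogonal projectors on $X$ and $Y$, respectively, with complements $P^\perp$ and $R^\perp$.  Suppose that $\psi$ and $\p$ are unit vectors of $XUVY$ and that $\psi-\p$ lies in the range of $PR$.  Write $\cC_{XU}$ and $\cC_{XV}$ for the concurrences across $XU|VY$ and $XV|UY$.  Then
\begin{align}
\cC_{XU}(\psi)+\cC_{XV}(\p)&\;\ge\;2\,\norm{\psi-\p}\,\norm{P^\perp\psi}\,\norm{R^\perp\psi}\;,\label{eqn:corner1}\\
\cC_{XU}(\psi)+\cC_{XV}(\p)&\;\ge\;2\,\norm{\psi-\p}\,\norm{P^\perp R^\perp\psi}\;.\label{eqn:corner2}
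\end{align}
\end{theorem}

\begin{proof}
If $U$ and $V$ are one-dimensional, the two cuts coincide, and the claim is Lemma~\ref{lem:two-party} of Appendix~\ref{sec:calculations}.  We reduce to that case by measuring $U$ and $V$.  This cannot increase either concurrence on average.  We choose the measurement so that it loses nothing on the right-hand side.

\paragraph{Step~1: the measurement.}
Let $\xi_1,\xi_2,\xi_3$ be nonzero vectors of $XUVY$, to be specified below.  Lemma~\ref{lem:basis} gives an orthonormal basis $\{u_k\}$ of $U$ in which the three vectors, once normalized, have the same outcome probabilities.  For each outcome $k$ of positive probability, apply the lemma again to the three resulting vectors of $XVY$.  This gives an orthonormal basis $\{v_{k\ell}\}_\ell$ of $V$.  For the other $k$, take any orthonormal basis of $V$.

For $m=(k,\ell)$ and any vector $\chi$ of $XUVY$, put $\chi_m:=(u_k^*\otimes v_{k\ell}^*)\chi$, a vector of $XY$.  By construction, there are weights $w_m\ge0$ with $\sum_m w_m=1$ and
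\begin{equation}\label{eqn:weights}
\norm{(\xi_r)_m}^2=w_m\norm{\xi_r}^2\qquad(r=1,2,3)\;.
\end{equation}
The map $\chi\mapsto\chi_m$ commutes with $P$ and $R$.  Hence $\psi_m-\p_m$ lies in the range of $PR$, and Lemma~\ref{lem:two-party} applies to each pair $\psi_m,\p_m$.

\paragraph{Step~2: its effect on the concurrences.}
Let $\cC$ denote concurrence across $X|Y$.  The vector $u_k\otimes v_{k\ell}\otimes\chi_m$ has concurrence $\cC(\chi_m)$ across both of our cuts.  Each of $U$ and $V$ lies on a single side of each cut.  We can therefore apply Lemma~\ref{lem:monotone} to the measurement of $U$, and then to each measurement of $V$.  Omitting terms with zero denominator, we get
\begin{align}
\sum_m\frac{\cC(\psi_m)^2}{\norm{\psi_m}^2}&\le\cC_{XU}(\psi)^2\;, &
\sum_m\frac{\cC(\p_m)^2}{\norm{\p_m}^2}&\le\cC_{XV}(\p)^2\;,\label{eqn:l2}\\
\sum_m\cC(\psi_m)&\le\cC_{XU}(\psi)\;, &
\sum_m\cC(\p_m)&\le\cC_{XV}(\p)\;.\label{eqn:l1}
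\end{align}

\paragraph{Step~3: proof of (\ref{eqn:corner1}).}
Call the right side $K$; we may assume $K>0$.  Take
\[ \xi_1:=\psi-\p\;,\qquad \xi_2:=P^\perp\psi\;,\qquad \xi_3:=R^\perp\psi\;. \]
From here on in this step, consider only those $m$ with $w_m>0$.  For these, $P^\perp\psi_m=P^\perp\p_m\ne0$, so $\psi_m$ and $\p_m$ are nonzero.  Substitute (\ref{eqn:weights}) into (\ref{eqn:two1}) and divide by $\norm{\psi_m}\norm{\p_m}$ to get
\[ \frac{K\,w_m^{3/2}}{\norm{\psi_m}\,\norm{\p_m}}\;\le\;\frac{\cC(\psi_m)}{\norm{\psi_m}}+\frac{\cC(\p_m)}{\norm{\p_m}}\;. \]
Take $\ell^2$ norms over $m$.  By the triangle inequality and (\ref{eqn:l2}),
\[ K\sqrt Z\;\le\;\cC_{XU}(\psi)+\cC_{XV}(\p)\;,\qquad\text{where } Z:=\sum_m\frac{w_m^3}{\norm{\psi_m}^2\norm{\p_m}^2}\;. \]
H\"older's inequality shows that $Z\ge1$, because
\[ 1=\sum_m w_m\;\le\;Z^{1/3}\Bigl(\sum_m\norm{\psi_m}^2\Bigr)^{1/3}\Bigl(\sum_m\norm{\p_m}^2\Bigr)^{1/3}\;\le\;Z^{1/3}\;. \]
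This proves (\ref{eqn:corner1}).

\paragraph{Step~4: proof of (\ref{eqn:corner2}).}
Call the right side $K'$ and assume $K'>0$.  This time take $\xi_1:=\psi-\p$ and $\xi_2:=\xi_3:=P^\perp R^\perp\psi$.  Equations~(\ref{eqn:weights}) and (\ref{eqn:two2}) give $K'w_m\le\cC(\psi_m)+\cC(\p_m)$.  Now sum over $m$ and use (\ref{eqn:l1}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ and $A'$ be any two sets that split $S$.  Some two elements of $S$ are separated by both.  To see this, take $a\in S\cap A$ and $b\in S\setminus A$.  If $A'$ does not separate them, take $c\in S$ on the other side of $A'$.  Then $A'$ separates $c$ from both $a$ and $b$, while $A$ separates $c$ from one of them.

Replacing $A'$ by its complement if necessary, we thus have $i,j\in S$ with $i\in A\cap A'$ and $j\notin A\cup A'$.  Define the registers
\begin{equation}\label{eqn:registers}
X:=A\cap A'\;,\qquad U:=A\setminus A'\;,\qquad V:=A'\setminus A\;,\qquad Y:=\overline{A\cup A'}\;.
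\end{equation}
An empty set counts as a one-dimensional register.  Then $\cC_{XU}=\cC_A$ and $\cC_{XV}=\cC_{A'}$, with $i\in X$ and $j\in Y$.

\paragraph{Part~1.}
The vector $G\psi-\psi$ lies in the range of $P_S$, and hence in that of $P_{S\cap X}P_{S\cap Y}$.  So (\ref{eqn:corner1}) gives
\begin{equation}\label{eqn:blocks}
\cC_A(\psi)+\cC_{A'}(G\psi)\;\ge\;2\,\norm{G\psi-\psi}\,\norm{Q_{S\cap X}\psi}\,\norm{Q_{S\cap Y}\psi}\;.
\end{equation}
Since $Q_{S\cap X}\ge Q_i$ and $Q_{S\cap Y}\ge Q_j$, each of the last two factors is at least $\sqrt q$.  Minimizing over $A$ and $A'$ gives (\ref{eqn:main1}).

\paragraph{Part~2.}
For $h\in S$, we have $G_S-G_{S\setminus\{h\}}=(1-\eta)Q_hP_{S\setminus\{h\}}$.  Hence the vector $\chi:=P_{S\setminus\{i,j\}}\psi$ satisfies
\begin{equation}\label{eqn:single-zero}
\norm{Q_iP_j\chi}\ge\frac{s}{|1-\eta|}\;,\qquad\norm{P_iQ_j\chi}\ge\frac{s}{|1-\eta|}\;.
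\end{equation}
We may assume $s>0$, so that $\chi\ne0$.  Put
\[ \chi':=G_{\{j\}}^*\,P_{S\setminus\{i,j\}}\,G_S\psi=G_{\{j\}}^*\,G_{\{i,j\}}\,\chi\;. \]
By Lemma~\ref{lem:monotone}, projecting a single qubit cannot increase a concurrence, and the one-qubit unitary $G_{\{j\}}^*$ does not change one.  Therefore $\cC_A(\chi)\le\cC_A(\psi)$ and $\cC_{A'}(\chi')\le\cC_{A'}(G_S\psi)$.

We also have $\norm{\chi'}=\norm{\chi}$ and $\chi-\chi'=(1-\eta^*)\,Q_iP_j\chi$.  Both sides of (\ref{eqn:corner2}) are homogeneous of degree two, so it applies to $\chi$ and $\chi'$ with $P:=Q_i$ and $R:=P_j$.  Together with (\ref{eqn:single-zero}), this yields
\[ \cC_A(\psi)+\cC_{A'}(G_S\psi)\;\ge\;2\,|1-\eta|\,\norm{Q_iP_j\chi}\,\norm{P_iQ_j\chi}\;\ge\;\frac{2s^2}{|1-\eta|}\;. \]
Minimizing over $A$ and $A'$ gives (\ref{eqn:main2}).

The optimality claims are proved in Lemma~\ref{lem:tight}.
\end{proof}

\begin{remark}
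The proofs of the inequalities never use that a site has dimension two or that $P_i$ has rank one.  They hold unchanged for qudits, with an arbitrary projector $P_i$ at each site.  Also, (\ref{eqn:blocks}) remains useful when every individual control is almost surely on, provided that each of the blocks $S\cap X$ and $S\cap Y$ has a fair chance of containing a $0$.
\end{remark}

\begin{remark}
The entanglement guaranteed by Theorem~\ref{thm:main} tolerates noise.  Let $\psi$ be $S$-separable and let $\p:=G\psi$.  If $A$ splits $S$, then the squared overlap of $\p$ with a unit product vector across $A|\overline A$ is at most the top eigenvalue of the reduced state of $\p$ on $A$.  This eigenvalue is at most $(1-\cC_A(\p)^2/2)^{1/2}$.  So a density operator $\sigma$ with
\[ \p^*\sigma\p>\sqrt{1-2q^2\norm{G\psi-\psi}^2} \]
cannot be a mixture of $S$-separable states, even if the cuts vary within the mixture.
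\end{remark}

For mixed inputs, no such bound holds for entanglement itself.  All states near the maximally mixed state are separable, and they stay so under every unitary.  There is a bound for \emph{correlation}, however.  For a density operator $\rho$ on $\cH$ with marginals $\rho_J$, put
\[ \cM_S(\rho):=\min\{\norm{\rho-\rho_A\otimes\rho_{\overline A}}_1 : A\text{ splits }S\}\;. \]
Call a channel $\Phi$ \emph{controlled by $S$} if $Q_S\Phi(\rho)Q_S=Q_S\rho Q_S$ for all $\rho$.  This includes controlled unitaries and their mixtures.

\begin{theorem}\label{thm:mixed}
Let $|S|\ge2$, let $\Phi$ be controlled by $S$, and let $\rho$ be a density operator.  With $q:=\min_{i\in S}\tr(Q_i\rho)$,
\[ \cM_S(\rho)+\cM_S(\Phi(\rho))\;\ge\;\frac{q^2}{7}\,\norm{\Phi(\rho)-\rho}_1\;. \]
The factor $q^2/7$ cannot be replaced by any function that is $o(q^2)$ as $q\to0$.
\end{theorem}

\begin{proof}
Assume $q>0$, and let $\rho':=\Phi(\rho)$.  Let $A$ and $A'$ attain the two minima, and choose $i,j,X,U,V,Y$ as in (\ref{eqn:registers}).  Put
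\[ \pi:=\rho_{XU}\otimes\rho_{VY}\;,\qquad \pi':=\rho'_{XV}\otimes\rho'_{UY}\;,\qquad \varepsilon:=\norm{\rho-\pi}_1+\norm{\rho'-\pi'}_1\;. \]
Throughout, tensor factors are placed according to their subscripts.

For $Q\in\{Q_i,Q_j,Q_iQ_j\}$, we have $Q\le Q_S$.  Thus $Q\rho Q=Q\rho'Q$, which gives $\norm{Q(\pi-\pi')Q}_1\le\varepsilon$.  Let $a_U$ and $c_V$ be the states obtained from $\rho_{XU}$ and $\rho'_{XV}$ by conditioning on $Q_i$ and tracing out $X$.  Let $b_V$ and $d_U$ be obtained in the same way from $\rho_{VY}$ and $\rho'_{UY}$, using $Q_j$ and $Y$.  Each of $Q_i$ and $Q_j$ has the same probability in $\rho$ as in $\rho'$, and that probability is at least $q$.  The three choices of $Q$ therefore give
\begin{align}
\norm{a_U\otimes\rho_{VY}-c_V\otimes\rho'_{UY}}_1&\le\varepsilon/q\;,\label{eqn:m1}\\
\norm{\rho_{XU}\otimes b_V-\rho'_{XV}\otimes d_U}_1&\le\varepsilon/q\;,\label{eqn:m2}\\
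\norm{a_U\otimes b_V-d_U\otimes c_V}_1&\le\varepsilon/q^2\;.\label{eqn:m3}
\end{align}
Now pass from $\pi$ to $\pi'$ in six steps.  Each uses the indicated inequality or a partial trace of it:
\begin{align*}
\pi&\;\overset{(\ref{eqn:m1})}{\approx}\;\rho_{XU}\otimes c_V\otimes\rho'_Y
\;\overset{(\ref{eqn:m3})}{\approx}\;\rho_{XU}\otimes b_V\otimes\rho'_Y
\;\overset{(\ref{eqn:m2})}{\approx}\;\rho'_{XV}\otimes d_U\otimes\rho'_Y\\
&\;\overset{(\ref{eqn:m3})}{\approx}\;\rho'_{XV}\otimes a_U\otimes\rho'_Y
\;\overset{(\ref{eqn:m1})}{\approx}\;\rho'_{XV}\otimes a_U\otimes\rho_Y
\;\overset{(\ref{eqn:m1})}{\approx}\;\pi'\;.
\end{align*}
Adding the errors, we get $\norm{\rho-\rho'}_1\le\varepsilon(1+4/q+2/q^2)\le7\varepsilon/q^2$.

For the last claim, take the Toffoli gate with controls $S=\{1,3\}$ and target $2$.  Let $\rho$ be the diagonal state in which $x_1$ and $x_3$ are independent, each is $0$ with probability $q$, and $x_2=x_1$.  Then $\cM_S(\rho)=0$ and $\norm{\rho'-\rho}_1=2(1-q)^2$.  In $\rho'$ we have $x_2=x_1(1-x_3)$, which equals $1-x_3$ unless $x_1=x_3=0$.  So $\rho'$ is at distance $2q^2$ from a product state across $\{1\}|\{2,3\}$ with the same first marginal.  It follows that $\cM_S(\rho')\le4q^2$.
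\end{proof}

We have not tried to optimize the constant $7$.

\section{Acknowledgments}

The question, and the division of the qubits into four classes, come from \cite{Fenner}.  Lemma~\ref{lem:monotone} is the standard monotonicity of concurrence (see \cite{Vidal}).  Lemma~\ref{lem:basis} is a form of the classical zero-diagonal theorem \cite{Fillmore}, which Walgate, Short, Hardy, and Vedral \cite{WSHV} used in a similar way to choose local measurements.  The two-copy estimate that opens the proof of Lemma~\ref{lem:two-party} is of the kind used in \cite{MKB,MCCSGH}.

\newpage

\appendix

\section{Calculations}\label{sec:calculations}

\begin{lemma}\label{lem:two-party}
Let $P$ and $R$ be orthogonal projectors on registers $X$ and $Y$.  Let $\psi$ and $\p$ be vectors of $XY$, of any norms, such that $\Delta:=\psi-\p$ lies in the range of $PR$.  Then
\begin{align}
\norm{\p}\,\cC(\psi)+\norm{\psi}\,\cC(\p)&\;\ge\;2\,\norm{\Delta}\,\norm{P^\perp\psi}\,\norm{R^\perp\psi}\;,\label{eqn:two1}\\
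\cC(\psi)+\cC(\p)&\;\ge\;2\,\norm{\Delta}\,\norm{P^\perp R^\perp\psi}\;.\label{eqn:two2}
\end{align}
\end{lemma}

\begin{proof}
The two vectors share the components
\[ \alpha:=P^\perp R^\perp\psi\;,\qquad\beta:=P^\perp R\psi\;,\qquad\gamma:=PR^\perp\psi\;. \]
Their remaining components are $\delta:=PR\psi$ and $\delta':=PR\p$, and $\Delta=\delta-\delta'$.

On two copies of $XY$, let $F_X$ exchange the copies of $X$, and let $F_Y$ exchange the copies of $Y$.  Put $z:=(I-F_X)(\psi\otimes\psi)$.  The expectation of $F_X$ in $\psi\otimes\psi$ is $\tr(\tr_Y\psi\psi^*)^2$, so $\norm{z}=\cC(\psi)$.  Since $F_XF_Y$ fixes $\psi\otimes\psi$, we have $F_Xz=F_Yz=-z$.

Let $\Pi:=(P^\perp R^\perp)\otimes(PR)$.  Its conjugates by $I$, $F_X$, $F_Y$, and $F_XF_Y$ are four mutually orthogonal projectors, and $z$ has the same norm in the range of each.  Hence $\norm{z}\ge2\norm{\Pi z}$.  Moreover,
\[ \Pi z=\alpha\otimes\delta-v\;,\qquad\text{where } v:=F_X(\gamma\otimes\beta)\;. \]
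The same computation for $\p$ involves the same $v$.  With $u:=\alpha\otimes\delta$ and $u':=\alpha\otimes\delta'$, we conclude that
\begin{equation}\label{eqn:minors}
\cC(\psi)\ge2\norm{u-v}\;,\qquad\cC(\p)\ge2\norm{u'-v}\;.
\end{equation}
As $\norm{u-u'}=\norm{\alpha}\norm{\Delta}$, the triangle inequality now gives (\ref{eqn:two2}).

Next we claim that
\begin{equation}\label{eqn:ptolemy}
2\,\norm{\beta}\,\norm{\gamma}\,\norm{\Delta}\;\le\;\norm{\delta'}\,\cC(\psi)+\norm{\delta}\,\cC(\p)\;.
\end{equation}
If $\alpha\ne0$, divide Ptolemy's inequality
\[ \norm{v}\,\norm{u-u'}\le\norm{u'}\,\norm{u-v}+\norm{u}\,\norm{u'-v} \]
by $\norm{\alpha}$ and use (\ref{eqn:minors}).  (Ptolemy's inequality holds in every inner product space.  For nonzero vectors, it is the triangle inequality for their images under $x\mapsto x/\norm{x}^2$.)  If $\alpha=0$, then (\ref{eqn:minors}) says that both concurrences are at least $2\norm{\beta}\norm{\gamma}$, and (\ref{eqn:ptolemy}) follows from $\norm{\Delta}\le\norm{\delta}+\norm{\delta'}$.

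Finally, put $t:=(\norm{\alpha}^2+\norm{\beta}^2+\norm{\gamma}^2)^{1/2}$.  Then
\[ \norm{P^\perp\psi}^2\norm{R^\perp\psi}^2=(\norm{\alpha}^2+\norm{\beta}^2)(\norm{\alpha}^2+\norm{\gamma}^2)=t^2\norm{\alpha}^2+\norm{\beta}^2\norm{\gamma}^2\;. \]
So the right side of (\ref{eqn:two1}) is the Euclidean length of the pair
$2\norm{\Delta}\,\bigl(t\norm{\alpha},\,\norm{\beta}\norm{\gamma}\bigr)$.
By (\ref{eqn:two2}) and (\ref{eqn:ptolemy}), this pair is bounded coordinatewise by
\[ \cC(\psi)\,\bigl(t,\,\norm{\delta'}\bigr)+\cC(\p)\,\bigl(t,\,\norm{\delta}\bigr)\;. \]
The pairs $(t,\norm{\delta'})$ and $(t,\norm{\delta})$ have lengths $\norm{\p}$ and $\norm{\psi}$, and (\ref{eqn:two1}) follows.
\end{proof}

\begin{lemma}\label{lem:basis}
For any nonzero $\xi_1,\xi_2,\xi_3\in\cK_1\otimes\cK_2$, there is an orthonormal basis $\{e_k\}$ of $\cK_1$ such that, for each $k$, the ratio $\norm{(e_k^*\otimes I)\xi_r}^2/\norm{\xi_r}^2$ is the same for $r=1,2,3$.
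\end{lemma}

\begin{proof}
Let $\sigma_r$ be the reduced state of $\xi_r/\norm{\xi_r}$ on $\cK_1$, and put
\[ T:=(\sigma_1-\sigma_2)+\sqrt{-1}\,(\sigma_1-\sigma_3)\;. \]
By the Toeplitz--Hausdorff theorem, the set $\{e^*Te:\norm{e}=1\}$ is convex.  It contains the diagonal entries of $T$, whose mean is $0$ because $\tr T=0$.  So $e_1^*Te_1=0$ for some unit vector $e_1$.  The compression of $T$ to the orthogonal complement of $e_1$ again has trace zero.  By induction, there is an orthonormal basis with $e_k^*Te_k=0$ for all $k$.  Taking real and imaginary parts gives $e_k^*\sigma_1e_k=e_k^*\sigma_2e_k=e_k^*\sigma_3e_k$.
\end{proof}

\begin{lemma}\label{lem:monotone}
Let $\chi\in\cK_1\otimes\cK_2$ be nonzero.  Let $\{\Pi_k\}$ be orthogonal projectors that all act on the same one of the two factors and sum to the identity.  Then, with sums taken over the nonzero vectors $\chi_k:=\Pi_k\chi$,
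\[ \sum_k\frac{\cC(\chi_k)^2}{\norm{\chi_k}^2}\le\frac{\cC(\chi)^2}{\norm{\chi}^2}\qquad\text{and}\qquad\sum_k\cC(\chi_k)\le\cC(\chi)\;. \]
\end{lemma}

\begin{proof}
By symmetry, we may suppose that the projectors act on $\cK_2$.  Let $\rho$ and $\rho_k$ be the reduced operators of $\chi$ and $\chi_k$ on $\cK_1$, and let $N$ and $N_k$ be their traces.  Then $\rho=\sum_k\rho_k$ and $N=\sum_kN_k$.  By the triangle and Cauchy--Schwarz inequalities,
\[ \norm{\rho}_2^2\le\Bigl(\sum_k\norm{\rho_k}_2\Bigr)^2\le N\sum_k\frac{\norm{\rho_k}_2^2}{N_k}\;. \]
The first claim follows, since $\cC(\chi)^2/N=2(N-\norm{\rho}_2^2/N)$, and likewise for each $\chi_k$.  The second follows from the first, because $(\sum_k\cC(\chi_k))^2\le N\sum_k\cC(\chi_k)^2/N_k$.
\end{proof}

\begin{lemma}\label{lem:tight}
The optimality claims of Theorem~\ref{thm:main} hold.
\end{lemma}

\begin{proof}
Let $S=\{1,\ldots,k\}$, and put every qubit outside $S$ in the state $\ket0$.  Fix $q\in(0,1)$, and let $b:=\sqrt q\,\ket0+\sqrt{1-q}\,\ket1$.

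If $k=2$, take $\psi:=b\otimes b$.  Then
\[ \cE_S(G_S\psi)=2|1-\eta|\,q(1-q)\;,\qquad\norm{G_S\psi-\psi}=|1-\eta|(1-q)\;,\qquad s^2=|1-\eta|^2q(1-q)\;, \]
so both (\ref{eqn:main1}) and (\ref{eqn:main2}) are equalities.

Now let $k\ge3$.  On the middle qubits $2,\ldots,k-1$, let $t_1:=\ket{1\cdots1}$, and let $t_0$ be a unit vector orthogonal to $t_1$.  Choose $c,d>0$ with $c^2+d^2=1-q$, and put
\[ \kappa:=q+(1-q)\eta\;,\qquad\mu:=\sqrt{\frac{q}{c^2+|\kappa|^2d^2}}\;. \]
Note that $1-|\kappa|^2=q(1-q)|1-\eta|^2$.  The unit vector
\[ \psi:=\Bigl(\mu\,\ket0\otimes(c\,t_0+\kappa d\,t_1)+\ket1\otimes(c\,t_0+d\,t_1)\Bigr)\otimes b \]
is $S$-separable, and $\norm{Q_1\psi}^2=\norm{Q_k\psi}^2=q$.  Also $\norm{G_S\psi-\psi}=|1-\eta|\,d\sqrt{1-q}$.

Write $G_S\psi=\ket0\otimes r_0+\ket1\otimes r_1$.  Then
\[ \norm{r_0}^2=q\;,\qquad\norm{r_1}^2=c^2+d^2\;,\qquad r_0^*r_1=\mu\,(c^2+|\kappa|^2d^2)\;. \]
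The squared concurrence across qubit $1$ is four times the Gram determinant of $r_0$ and $r_1$.  That determinant is $q(1-|\kappa|^2)d^2$, so
\begin{equation}\label{eqn:example}
\cE_S(G_S\psi)\;\le\;\cC_{\{1\}}(G_S\psi)=2q\,|1-\eta|\,d\sqrt{1-q}=2q\,\norm{G_S\psi-\psi}\;.
\end{equation}

For (\ref{eqn:main1}), take $t_0:=\ket{0\cdots0}$.  Each middle qubit is then off with probability $(1+\mu^2)c^2$, which tends to $1$ as $d\to0$.  For small $d>0$ we therefore have $\min_{i\in S}\norm{Q_i\psi}^2=q$, and (\ref{eqn:example}) forces equality in (\ref{eqn:main1}).

For (\ref{eqn:main2}), let $t_0$ be the uniform superposition of the $k-2$ strings with exactly one $0$.  Take $c^2:=(k-2)q$, and let $q\to0$.  Then $d$, $|\kappa|$, and $\mu/\sqrt q$ all tend to $1$.  The norm $\norm{Q_iP_{S\setminus\{i\}}\psi}$ equals $\mu|\kappa|d\sqrt{1-q}$ for $i=1$, equals $\sqrt{q(1-q)}$ for $1<i<k$, and equals $d\sqrt q$ for $i=k$.  Hence $s^2=(1+o(1))\,|1-\eta|^2q$, and (\ref{eqn:example}) gives
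\[ \cE_S(\psi)+\cE_S(G_S\psi)\;\le\;(2+o(1))\,\frac{s^2}{|1-\eta|}\;. \qedhere \]
\end{proof}

\end{document}
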